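\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\RRpn}{\mathbb{R}_{>0}^n}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}

\title{Ordered Coordinates and a Short Proof of \\ the Global Attractor Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent According to the \emph{global attractor conjecture}, every positive solution of a
complex balanced (or \emph{toric}) dynamical system converges to the unique positive equilibrium
of its stoichiometric compatibility class. The hard part of the proofs by Craciun and by OpenAI
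is the construction of invariant regions that stay away from the boundary of the orthant.
We give a short, self-contained proof. It keeps OpenAI's description of such a region by
finitely many affine functions, but constructs these functions only where
$x_1\ge\dots\ge x_n$, and then extends them by symmetry. With the coordinates in this order,
the induction on dimension comes down to a single inequality. The proof allows real exponents,
and yields compact convex invariant regions for all toric differential inclusions and all
variable-$k$ weakly reversible systems.
\end{abstract}

\section{Introduction}

Let $G$ be a finite directed graph whose vertices are points of $\RR^n$, and give each edge
$y\to y'$ a constant $k_{y\to y'}>0$. These data define a dynamical system on $\RRpn$,
\begin{equation}\label{sys}
\frac{dx}{dt}=f(x)=\sum_{y\to y'\in G}k_{y\to y'}\,x^y\,(y'-y),
\qquad x^y=x_1^{y_1}\cdots x_n^{y_n}.
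\end{equation}
Mass-action systems are the case of non-negative integer vertices; we allow arbitrary real ones.
Let $S$ be the span of the edge vectors $y'-y$. A solution starting at $x_0$ remains in the
\emph{linear invariant subspace}\footnote{Also called the (positive) stoichiometric
compatibility class of $x_0$.} $(x_0+S)\cap\RRpn$.

The system (\ref{sys}) is called \emph{toric}~\cite{TDS}, or \emph{complex balanced}, if there
is a point $x^*\in\RRpn$ such that, at every vertex $z$,
\begin{equation}\label{balance}
\sum_{y\to z\in G}k_{y\to z}\,(x^*)^y=\sum_{z\to y\in G}k_{z\to y}\,(x^*)^z .
\end{equation}
Examples include all detailed balanced systems, and all weakly reversible systems of deficiency
zero~\cite{Feinberg72,Horn72}. Horn and Jackson~\cite{HJ} showed that a toric system has exactly
one equilibrium in each linear invariant subspace, and that it attracts nearby solutions in that
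subspace. Horn~\cite{Horn74} conjectured that it attracts all of them. It has long been known
that this follows once solutions are shown to be \emph{persistent}, i.e., to satisfy
$\liminf_{t\to\infty}x_i(t)>0$ for all $i$~\cite{SM,Sontag}.

The conjecture was proved for three species by Craciun, Nazarov and Pantea~\cite{CNP}, for
$\dim S\le3$ by Pantea~\cite{Pantea}, for connected $G$ by Anderson~\cite{Anderson}, and for
strongly endotactic $G$ by Gopalkrishnan, Miller and Shiu~\cite{GMS}. For the general case,
Craciun~\cite{Craciun,Craciun19} embeds the system into a \emph{toric differential inclusion}
and builds, face by face, hypersurfaces that separate its bounded solutions from
$\partial\RRpn$. A much shorter proof was given by OpenAI~\cite{OpenAI}, who trap each solution
of a weakly reversible mass-action system in the polytope where a minimum of affine functions
is largest. That proof is the simplest we know of, and the later accounts~\cite{LH,LNWH} rely
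on it. See also~\cite{OpenAI2} for a strengthening to permanence.

\medskip

Our proof is organized in four theorems. The first isolates the only property of the dynamics
that is needed for persistence, which we call being \emph{inward}
(Definition~\ref{def:inward}).

\medskip
\noindent{\bf Theorem A.} \emph{Variable-$k$ weakly reversible systems and toric differential
inclusions are inward.}

\medskip
\noindent{\bf Theorem B.} \emph{For any inward differential inclusion, every compact subset of
$\RRpn$ is contained in a forward invariant compact convex polytope $K\subset\RRpn$.}

\medskip
\noindent The boundaries of these polytopes take the place of the zero-separating hypersurfaces
of~\cite{Craciun}, and solutions need not be assumed bounded.

\medskip
\noindent{\bf Theorem C.} \emph{The solutions of a toric dynamical system exist for all
$t\ge0$, and are bounded and persistent.}

\medskip
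\noindent{\bf Theorem D.} \emph{Each linear invariant subspace of a toric dynamical system
contains exactly one equilibrium, and every solution in that subspace converges to it.}

\medskip

The closest earlier work is~\cite{OpenAI}, and we owe our framework to it: the affine functions
with fixed slopes, the \emph{statement} of Lemma~\ref{lem:cube}, the idea of an induction that
covers the range of the smallest exponent by intervals, and the passage from that lemma to an
invariant polytope. What is new is the \emph{proof} of the lemma, which is where the difficulty
of the conjecture lies. The proof in~\cite[Section~2]{OpenAI} divides the slopes into $n$ types,
governed by a sequence of thresholds, and invokes the induction hypothesis on every nonempty
proper subset of the coordinates. It then verifies the construction along convergent sequences,
extends it to nearby exponents by studying sets of limit points, glues the pieces along a chain
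of cut points, and recovers a uniform estimate by compactness. Here we work with ordered
coordinates, a reduction that Craciun~\cite{Craciun} uses for his hypersurfaces. The induction
then removes only the first coordinate, and the uniform estimate is read off from one
inequality, (\ref{key}) below. Types, thresholds, limit sets and cut points are not needed.

No result from the works cited above is assumed in what follows.

\section{Definitions and notation}

A \emph{solution} of a differential inclusion $dx/dt\in F(x)$ on $\RRpn$ is a locally absolutely
continuous curve in $\RRpn$ that satisfies it at almost every time. A set is \emph{forward
invariant} if no solution starting in it leaves it.

The graph $G$ is \emph{weakly reversible} if every edge lies on a directed cycle. A
\emph{variable-$k$ weakly reversible system} is a system (\ref{sys}) on such a graph, whose
coefficients may vary with time within an interval $[\eps,1/\eps]$, where $\eps>0$. We regard it
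as the differential inclusion with
\[
F(x)=\Big\{\sum_{y\to y'\in G}k_{y\to y'}\,x^y\,(y'-y)\ :\ \eps\le k_{y\to y'}\le1/\eps\Big\}.
\]

A \emph{toric differential inclusion}~\cite{Craciun} is specified by a complete polyhedral
fan\footnote{We use only that $\F$ is a finite set of closed cones.} $\F$ in $\RR^n$ and a
number $\delta>0$. Here $F(x)$ is the convex cone generated by the polar cones
$C^o=\{v: v\cdot X\le0\text{ for all }X\in C\}$ of those $C\in\F$ with
$\dist(\log x,C)<\delta$.

We write $\|\cdot\|$ for the maximum norm, $\one=(1,\dots,1)$, and
\[
h^p=(h^{p_1},\dots,h^{p_n})\qquad\text{for }0<h<1,\ p\in\RR^n .
\]
Thus larger exponents give smaller coordinates. The words \emph{for small $h$} mean for all $h$
in some interval $(0,h_0)$, where $h_0$ may depend on the objects already chosen, but
\emph{never on $p$}.

\begin{defn}\label{def:inward}
A differential inclusion is \emph{inward} if for every $r\in\RR^n$ there is a number
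$\rho(r)>0$ such that, for small $h$,
\begin{equation}\label{inward}
r\cdot v\ge0\qquad\text{whenever }\ \|p-r\|<\rho(r)\ \text{ and }\ v\in F(h^p).
\end{equation}
The threshold $h_0$ may depend on $r$, and $\rho$ need not be continuous.
\end{defn}

Finally, consider a finite set $R\subset\RR^n$ of \emph{slopes}, which does not depend on $h$,
together with \emph{offsets} $c_r=c_r(h)\ge0$ for $r\in R$. Put
\[
L_r(x)=r\cdot x+c_r .
\]
A slope $r\in R$ is \emph{active} at $x$ if $L_r(x)\le L_{r'}(x)$ for all $r'\in R$.

\section{Weakly reversible systems and toric differential inclusions are inward}

The first half of the next proof is the familiar dominant monomial argument
of~\cite{Anderson,CNP,GMS}.

\begin{proof}[Proof of Theorem A]
Fix $r$, and consider first a variable-$k$ weakly reversible system. Call an edge $y\to y'$
\emph{descending} if $r\cdot y'<r\cdot y$. If there is no such edge, (\ref{inward}) holds for
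all $p$ and $h$. Otherwise, choose a descending edge $y_0\to y_0'$ for which $r\cdot y_0$ is
least. A directed path from $y_0'$ back to $y_0$ contains an edge $z\to z'$ with
$r\cdot z<r\cdot y_0\le r\cdot z'$. So $r\cdot(z'-z)>0$, and $r\cdot(y-z)>0$ for the source $y$
of every descending edge. By continuity there are $\gamma,\rho(r)>0$ such that
$p\cdot(y-z)\ge\gamma$ for all these $y$ whenever $\|p-r\|<\rho(r)$. At $x=h^p$ this gives
$x^y\le h^\gamma x^z$, so every $v\in F(x)$ satisfies
\[
r\cdot v\ \ge\ x^z\Big(\eps\,r\cdot(z'-z)-\frac{h^\gamma}{\eps}
\sum_{y\to y'\in G}|r\cdot(y'-y)|\Big),
\]
which is positive for small $h$.

Now consider a toric differential inclusion. There are $d,\rho(r)>0$ such that
$\dist(-p,C)>d$ whenever $\|p-r\|<\rho(r)$ and $C\in\F$ does not contain $-r$. For such $p$ and
$C$, and for small $h$,
\[
\dist(\log h^p,C)=|\log h|\,\dist(-p,C)>\delta .
\]
Hence every cone $C$ that contributes to $F(h^p)$ contains $-r$, and so $r\cdot v\ge0$ for all
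$v\in C^o$. This implies (\ref{inward}).
\end{proof}

\section{Strategy for the construction of invariant regions}

This section only motivates the next one. By (\ref{inward}), each function $L_r$ is
non-decreasing along solutions while the exponent $p$ of $x=h^p$ is close to $r$. If we can
choose slopes and offsets so that each slope is active only in that situation, then
$\min_r L_r$ is non-decreasing as well.

In dimension one, cover the range of $p$ by short intervals, and give the center $t$ of each
interval an offset $h^q$, with $q$ just beyond its right endpoint. At $x=h^p$, the offsets with
$q<p$ are much larger than $x$, which disqualifies their slopes. The offsets with $q>p$ are
negligible, so the least of the remaining slopes is active. This slope is close to $p$.

In higher dimensions, suppose that $x_1\ge\dots\ge x_n$, and use only slopes with
$r_1\le\dots\le r_n$. Every slope with first entry $t$ then satisfies
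$r\cdot x\ge t(x_1+\dots+x_n)$, with equality for $r=t\one$. So, up to the small offset of
$t\one$, the least $L_r(x)$ with $r_1=t$ is $t(x_1+\dots+x_n)$. The sum $x_1+\dots+x_n$ is
comparable to $x_1$, and therefore \emph{the choice of $r_1$ is the one-dimensional problem
again}. The other entries are chosen by induction.

\section{Construction of the affine functions in $\RR^n$}

\subsection{Ordered coordinates}

For $a\in[-1,1]$ let $\Delta_n(a)=\{r\in\RR^n: a\le r_1\le\dots\le r_n\le1\}$. Its elements
are the pairs $(t,s)$ with $t\in[a,1]$ and $s\in\Delta_{n-1}(t)$.

\begin{lem}\label{lem:ordered}
Let $n\ge0$ and $a\in[-1,1]$, and let $\rho$ be any positive function on $\Delta_n(a)$. There
exist a finite set of slopes $R\subset\Delta_n(a)$ containing $a\one$, offsets $c_r\ge0$, and a
number $\eta>0$ such that, for small $h$:
\begin{itemize}
\item[$(i)$] $c_{a\one}\le h^{a+\eta}$;
\item[$(ii)$] if $a-\eta<p_1\le\dots\le p_n\le1$ and $r$ is active at $h^p$, then
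$|p_i-r_i|<\rho(r)$ for all $i$.
\end{itemize}
\end{lem}

\begin{proof}
We use induction on $n$. For $n=0$, take the empty vector as the only slope, with offset $0$,
and $\eta=1$. Now let $n\ge1$.

\medskip
\noindent{\bf Step 1: the construction.}
For each $t\in[a,1]$, apply the induction hypothesis to the function $\rho(t,\cdot)$ on
$\Delta_{n-1}(t)$. It provides slopes $R_t$, offsets $c^t_s$ and a number $\eta_t$. Since $R_t$
is finite, we can choose $\delta_t>0$ with
\[
3\delta_t\le\eta_t,\qquad 3\delta_t\le\rho(t,s)\ \text{ for all }s\in R_t,\qquad
\delta_t\le t-a\ \text{ if }t>a .
\]
The intervals $J_t=(t-\delta_t,t+\delta_t)$ cover $[a,1]$. Let $\{J_t\}_{t\in T}$ be a minimal
finite subcover. Then $a\in T$, because only $J_a$ contains $a$. Also, for $t,u\in T$,
\begin{equation}\label{left}
t\le u\quad\Longrightarrow\quad t-\delta_t\le u-\delta_u ,
\end{equation}
since otherwise $\delta_t<\delta_u$ and $J_t\subset J_u$, contrary to minimality. Define
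\[
R=\{(t,s): t\in T,\ s\in R_t\},\qquad c_{(t,s)}=h^{t+2\delta_t}+c^t_s,\qquad \eta=\delta_a .
\]
For each $u\in T$ we have $u\one\in R$, and the inductive bound $(i)$ gives
$c_{u\one}\le2h^{u+2\delta_u}$ for small $h$. Taking $u=a$, we obtain $(i)$ for $R$ as soon as
$2h^{\delta_a}\le1$.

\medskip
\noindent{\bf Step 2: the verification of $(ii)$.}
Let $r=(t,s)$ be active at $x=h^p$, with $p$ as in $(ii)$. Put $\sigma=x_1+\dots+x_n$, so that
$h^{p_1}\le\sigma\le nh^{p_1}$. Since $p_1\in(a-\delta_a,1]$, there is $u\in T$ with
$p_1\in J_u$; in particular $h^{u+\delta_u}\le\sigma$. All entries of $r$ are at least $t$, so
comparing $r$ with $u\one$ gives
\begin{equation}\label{key}
t\sigma+h^{t+2\delta_t}\ \le\ L_r(x)\ \le\ L_{u\one}(x)\ \le\ (u+2h^{\delta_u})\,\sigma .
\end{equation}
This bounds $p_1$ from both sides. First, $t<u+2h^{\delta_u}$. As $T$ is finite, for small $h$
this forces $t\le u$, and then $t-\delta_t<p_1$ by (\ref{left}). Second, since $u-t\le2$, for
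small $h$ we have
\[
h^{t+2\delta_t}\le4\sigma\le4n\,h^{p_1}<h^{p_1-\delta_t},
\]
so $p_1<t+3\delta_t$. Therefore $|p_1-r_1|<3\delta_t\le\rho(r)$.

The functions $L_{(t,s')}$, $s'\in R_t$, share the terms $tx_1+h^{t+2\delta_t}$. Hence $s$ is
active in $R_t$ at $(x_2,\dots,x_n)$. Since $t-\eta_t<p_1\le\dots\le p_n\le1$, the induction
hypothesis gives $|p_i-r_i|<\rho(r)$ for $i\ge2$.

We have imposed finitely many conditions on $h$, indexed by elements of $T$, and none of them
involves $p$.
\end{proof}

\subsection{Extension by symmetry}

\begin{lem}\label{lem:cube}
Let $\rho$ be any positive function on $[-1,1]^n$. There is a finite nonempty set of slopes
$W\subset[-1,1]^n$, with offsets, such that for small $h$ the following holds: if
$p\in[-1,1]^n$ and $w\in W$ is active at $h^p$, then $\|p-w\|<\rho(w)$.
\end{lem}

\begin{proof}
Replacing $\rho$ by its minimum over all permutations of the coordinates, we may assume that it
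is symmetric. Apply Lemma~\ref{lem:ordered} with $a=-1$. Let $W$ consist of all rearrangements
of the slopes $r\in R$, each rearrangement of $r$ having the offset $c_r$.

Suppose that $w$ is active at $x=h^p$. Exchanging $w_i$ and $w_j$ changes $L_w(x)$ by
$(w_j-w_i)(x_i-x_j)$, and this cannot be negative. So $w_i<w_j$ implies $p_i\le p_j$. If we
sort the indices by $w_i$, breaking ties by $p_i$, then both $w$ and $p$ become non-decreasing.
By symmetry we may assume that they were so to begin with. Then $w$ belongs to $R$ and is active
in $R$, and Lemma~\ref{lem:ordered}$(ii)$ applies.
\end{proof}

\section{Proof of the global attractor conjecture}

\subsection{Invariant polytopes}

Here we follow the argument of~\cite[Section~3]{OpenAI}.

\begin{proof}[Proof of Theorem B]
Let $B\subset\RRpn$ be compact and nonempty. Take $\rho$ from Definition~\ref{def:inward}, and
decrease it so that $\rho(0)\le1$ and $\rho(r)\le\|r\|/2$ for $r\ne0$. Let $W$ be given by
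Lemma~\ref{lem:cube}. Fix $h$ so small that the conclusion of that lemma holds, that
(\ref{inward}) holds for every $r\in W$, and that each point $h^p\in B$ satisfies $\|p\|<1$ and
$\|p\|<\|w\|/2$ for all nonzero $w\in W$. The last requirement can be met because
$p=\log x/\log h$ tends to $0$ as $h\to0$, uniformly for $x\in B$. Put
\[
Q=[h,1/h]^n=\{h^p:\|p\|\le1\},\qquad V(x)=\min_{w\in W}L_w(x).
\]

A nonzero slope $w$ can be active at $h^p\in Q$ only if $\|p\|>\|w\|/2$. Hence $0\in W$, and
$0$ is active at every point of $B$. Therefore $V\le c_0$ everywhere, and $B$ is contained in
the closed convex polyhedron
\[
K=\{x\in\RR^n: V(x)=c_0\}=\{x\in\RR^n: L_w(x)\ge c_0\text{ for all }w\in W\}.
\]
The slope $0$ is active on $K$, so each $h^p\in K\cap Q$ has $\|p\|<\rho(0)\le1$. Thus $K$
meets $Q$ but not $\partial Q$. Being convex, $K$ lies in the interior of $Q$, so it is a
compact polytope in $\RRpn$.

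Let $x(t)$, $0\le t\le t_1$, be a solution with $x(0)\in K$, and let $\tau\le t_1$ be maximal
with $x([0,\tau])\subset Q$. Since $V$ is Lipschitz, $V\circ x$ is absolutely continuous. At
almost every $t\in(0,\tau)$, both $x$ and $V\circ x$ are differentiable and
$x'(t)\in F(x(t))$. If $w$ is active at such an $x(t)$, then $L_w\circ x-V\circ x$ has a
minimum at $t$. So, by Lemma~\ref{lem:cube} and (\ref{inward}),
\[
(V\circ x)'(t)=w\cdot x'(t)\ge0 .
\]
It follows that $V\circ x=c_0$ on $[0,\tau]$, that is, $x([0,\tau])\subset K$. In particular
$x(\tau)$ is interior to $Q$, so $\tau=t_1$.
\end{proof}

\subsection{Persistence and global convergence}

What remains is classical~\cite{HJ,SM,Sontag}; we include it for completeness. For a toric
system put $b_{y\to y'}=k_{y\to y'}(x^*)^y>0$. By (\ref{balance}), every real function $g$ on
the vertices of $G$ satisfies
\begin{equation}\label{circ}
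\sum_{y\to y'\in G}b_{y\to y'}\big(g(y')-g(y)\big)=0 .
\end{equation}

\begin{proof}[Proof of Theorem C]
Given an edge $z\to z'$, let $g$ be the indicator function of the set of vertices reachable
from $z'$, including $z'$ itself. No term of (\ref{circ}) is negative, so all terms vanish, and
$g(z)=g(z')=1$. Hence $G$ is weakly reversible. By Theorems A and B, each solution stays in a
compact subset of $\RRpn$ in forward time. Since $f$ is smooth on $\RRpn$, the solution exists
for all $t\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem D]
The Horn--Jackson function $H(x)=\sum_i\big(x_i\log(x_i/x_i^*)-x_i\big)$ has gradient
$\xi=\xi(x)=\log x-\log x^*$. We have $e^\alpha(\beta-\alpha)\le e^\beta-e^\alpha$, with
equality only for $\alpha=\beta$. Together with (\ref{circ}), this gives
\[
\xi\cdot f(x)=\sum_{y\to y'\in G}b_{y\to y'}\,e^{\xi\cdot y}\,(\xi\cdot y'-\xi\cdot y)
\ \le\ \sum_{y\to y'\in G}b_{y\to y'}\big(e^{\xi\cdot y'}-e^{\xi\cdot y}\big)=0,
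\]
with equality if and only if $\xi\perp S$.

Fix a linear invariant subspace $P$. It contains at most one point with $\xi\perp S$. Indeed,
two such points satisfy $(x-\tilde x)\cdot(\log x-\log\tilde x)=0$, and so they coincide,
because $\log$ is strictly increasing.

By Theorem C, a solution in $P$ stays in a compact subset of $P$. Its $\omega$-limit set is
therefore a nonempty invariant subset of $P$. Since $H$ is non-increasing along the solution,
$H$ is constant on this set, so $\xi\perp S$ at each of its points. The $\omega$-limit set is
thus a single point $\bar x$, the same for all solutions in $P$. By invariance, $\bar x$ is an
equilibrium. Every solution in $P$ converges to it, and in particular $P$ contains no other
equilibrium.
\end{proof}

\begin{rem}
Theorems A and B also show that all solutions of toric differential inclusions and of
variable-$k$ weakly reversible systems are bounded and persistent. The same holds for
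variable-$k$ \emph{endotactic} systems~\cite{CNP}, because the existence of the edge $z\to z'$
in the proof of Theorem A is the defining property of an endotactic graph. The main theorem
of~\cite{OpenAI} is stated for constant rates and integer exponents, but the construction there
would give these extensions too. Our contribution is the shorter proof.
\end{rem}

\end{document}
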